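\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Zero sets of quasianalytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03F65; Secondary 26E10, 32B20, 03C64}

\begin{abstract}
Lubarsky and Richman proved, constructively and without countable choice,
that a nonconstant monic polynomial in one complex variable cannot fail to
have a root. We extend this to real functions of any number of variables in
any quasianalytic Denjoy--Carleman class. If such a function takes
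arbitrarily small values on a box, then it cannot fail to have a zero. In
fact its zero set cannot fail to be compact and to satisfy a \L ojasiewicz
inequality. We go on to prove a doubly negated form of o-minimality, and we
show that holomorphic complete intersections in normal position are empty or
quasilocated, with no double negation. The range of classes is exact: each
class that is not quasianalytic contains, in a topological model, a
nondecreasing function that changes sign and has no zero.
\end{abstract}

\maketitle

\section{Weak existence}

A statement $P$ holds \textbf{weakly} if $\lnot\lnot P$ holds, that is, if
$P$ cannot fail. We reason in the intuitionistic set theory IZF with no
choice axiom. Real numbers are located Dedekind cuts, and $x\neq y$ means
$|x-y|>0$. Suppose that our goal is a weak statement, a negation, or an
equation or nonstrict inequality between real numbers. Then we are entitled
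to assume finitely many instances of the law of excluded middle, and to
delete the word ``weakly'' from finitely many known facts. We will do this
constantly. For instance, a number $r\geq0$ may be assumed to be either zero
or positive. We are not entitled to infinitely many such assumptions, say one
for each $\eps>0$.

A subset $L$ of a metric space is \textbf{located} if, for each $x$, the
numbers $d(x,y)$ with $y\in L$ have an infimum $d(x,L)$. It is
\textbf{quasilocated} if they have a greatest lower bound $\delta(x,L)$.
Totally bounded sets are understood to be inhabited, and so are located. A
set is \textbf{compact} if it is complete and totally bounded.

Fourman and Hyland \cite{FH} showed that, without choice, we need not be able
to find a root of $X^2-a$; see also \cite{Lub}. Richman \cite{FTA} replaced
the roots of a polynomial by a limit of multisets of approximate roots.
Lubarsky and Richman \cite[Theorem 4.5 and Corollary 4.6]{LR} then proved the
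weak fundamental theorem of algebra: a nonconstant monic polynomial over $\C$
weakly has a root, and its zero set is quasilocated. Their proof runs the
Euclidean algorithm under finitely many instances of excluded middle. We want
to know how far this theorem reaches beyond polynomials in one variable. For
real zeros, even quasilocatedness can only be expected to hold weakly.

\begin{example}\label{ex:wlpo}
Let $a\geq0$ and let $Z$ be the set of real zeros of $(x^2+a)(x-1)$. If $Z$
is quasilocated, then $a=0$ or $\lnot(a=0)$.
\end{example}

\begin{proof}
If $\delta(0,Z)>0$, then $0\notin Z$, so $\lnot(a=0)$. If $\delta(0,Z)<1$,
then $a>0$ is impossible, because it would make $Z=\{1\}$. So $a=0$.
\end{proof}

Our main result is that weak existence of zeros holds in a Denjoy--Carleman
class exactly when the class is quasianalytic (Theorem \ref{thm:exact}). In
that case it holds in every dimension, and the zero set is weakly empty or
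compact (Theorem \ref{thm:zero}). The second statement is more than weak
existence applied in many small balls, because one double negation has to
serve for all the radii. Corollary \ref{cor:omin} extends it to sets defined
by first-order formulas. Theorem \ref{thm:holo} extends the quasilocatedness
in \cite{LR} to systems of holomorphic equations.

The classical versions of the geometric theorems in Sections \ref{sec:res}
through \ref{sec:def} are known. For analytic functions they go back to
\L ojasiewicz, Hironaka and Gabrielov; see \cite{BM88}. For quasianalytic
functions they are due to Bierstone and Milman \cite{BM04} and to Rolin,
Speissegger and Wilkie \cite{RSW}. The closest effective treatment is that of
Miller \cite{Mil}, who works in classical logic and gives algorithms relative
to oracles that approximate functions and decide identities. Lombardi and
Mahboubi \cite{LM} pursue a constructive theory of o-minimal structures by a
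different route, through geometric theories. We borrow the overall plan of
the classical proofs. Our task is to carry it out with finitely many
instances of excluded middle, and without the Heine--Borel theorem, Markov's
principle, or sequences of rational approximations.

\section{Quasianalytic functions}

A \textbf{box} is a product of intervals $[a,b]$ with rational $a<b$. We
write $Q_n=[0,1]^n$; the box $Q_0$ is a point. Continuity and
differentiability on a box are meant in the uniform sense, so a continuous
function on a box has an infimum and a supremum. A function is
\textbf{nonzero} if it is different from $0$ at some point, and is a
\textbf{unit} if it is bounded away from $0$. A unit on a box has constant
sign. We write $f\asymp g$ if $C^{-1}|g|\leq|f|\leq C|g|$ for some $C\geq1$.

A \textbf{weight} is a sequence $1=m_0\leq m_1\leq\cdots$ such that
$m_k^2\leq m_{k-1}m_{k+1}$. A smooth function $f$ on a box is in the
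\textbf{Denjoy--Carleman class} $C^m$ if there is $A\geq1$ such that
\[
|\partial^\alpha f|\leq A^{|\alpha|+1}\,|\alpha|!\;m_{|\alpha|}
\]
for all $\alpha$. The weight $m_k=1$ gives the \textbf{analytic} functions.
The weight is \textbf{quasianalytic} if the series
\begin{equation}\label{eq:DC}
\sum_k\frac{m_k}{(k+1)\,m_{k+1}}
\end{equation}
has unbounded partial sums. An example is $m_k=(\log(k+e))^k$.

Until Section \ref{sec:model} we fix a quasianalytic weight $m$. Its
\textbf{shifts} $m^s_k=m_{k+s}/m_s$ are quasianalytic weights, and they
increase with $s$. Let $\cC$ be the union of the classes $C^{m^s}$, and let
$\cC(B)$ consist of the members of $\cC$ with domain $B$. So $\cC$ contains
$C^m$ and the analytic functions. A map is in $\cC$ if its components are.

The next lemma is standard classically; see \cite{BM04}. We include a proof
to show that it rests only on estimates.

\begin{lemma}\label{lem:closure}
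\leavevmode
\begin{enumerate}
\item The class $\cC$ is closed under partial derivatives and composition,
hence under sums, products, and reciprocals of units.
\item Let $X$ be a box and let $g\in\cC(X\times[a,b])$. Suppose that
$\partial_yg\geq c>0$, and that $g(x,a)<0<g(x,b)$ for all $x$. Then there is
$w\in\cC(X)$ such that $g(x,w(x))=0$.
\item If $f\in\cC(B)$ and $|f|\leq Cx^\beta$, where $x_j$ ranges over $[0,1]$
whenever $\beta_j>0$, then $f=x^\beta f_1$ for some $f_1\in\cC(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $m^s_{k+1}=m^s_1m^{s+1}_k$ takes care of derivatives. It also
shows that $f\in\cC$ if and only if there are a number $A$ and a shift $m'$
such that
\begin{equation}\label{eq:shift}
|\partial^\alpha f|\leq A^{|\alpha|}\,|\alpha|!\;m'_{|\alpha|-1}
\qquad(|\alpha|\geq1).
\end{equation}
In (2), the inequality $\partial_yg\geq c$ makes the cut that defines $w(x)$
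located and makes $w$ Lipschitz. The formula
$\partial_jw=-\partial_jg/\partial_yg$ then shows that $w$ is smooth. So for
composites and implicit functions only \eqref{eq:shift} is at issue.

Take $A$ and $m'$ that work for the given functions. Fix $k\geq1$ and put
$\rho=(m'_k)^{1/k}$, so $m'_j\leq\rho^j$ for $j\leq k$. Rescale each function
$f$, at the relevant point $x$, to $h\mapsto\rho\,(f(x+h/\rho)-f(x))$. The
Taylor polynomial of degree $k+1$ of the rescaled function is majorized by
$A\sigma/(1-A\sigma)$, where $\sigma$ is the sum of the variables. Rescaling
preserves first derivatives, and commutes with composing and with solving
$g=0$. By Cauchy's method of majorants, the derivatives of order $k+1$ of the
rescaled composite, or of the rescaled $w$, are therefore bounded by
$A_1^{k+1}(k+1)!$, where $A_1$ depends only on $A$, $c$, and the dimensions.
Undoing the rescaling multiplies this bound by $\rho^k=m'_k$. That gives
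\eqref{eq:shift}.

For (3), suppose $\beta_j>0$. Then $f$ vanishes where $x_j=0$, so $f=x_jf_0$
with $f_0=\int_0^1(\partial_jf)(\ldots,sx_j,\ldots)\,ds$ in $\cC$. We have
$|f_0|\leq Cx^{\beta-e_j}$ where $x_j>0$, hence everywhere by continuity.
Now induct on $|\beta|$.
\end{proof}

Classically, compactness bounds the order of vanishing of a nonzero
quasianalytic function. An argument of Bang \cite{Bang}, as presented in
\cite{NSV}, gives the bound directly.

\begin{lemma}\label{lem:bang}
If $f\in\cC(B)$ is nonzero, then there are $d$ and $c>0$ such that
\[
\max_{|\alpha|\leq d}|\partial^\alpha f(x)|\geq c\qquad\text{for all }x\in B.
\]
\end{lemma}

\begin{proof}
After dividing $f$ by a constant, we have
$|\partial^\alpha f|\leq M_{|\alpha|}$, where $M_k=A^kk!\,m'_k$ for some
shift $m'$. The numbers $r_q=M_{q-1}/(eM_q)$ are nonincreasing, and
$\sum r_q$ has unbounded partial sums. Call a point $x$
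\textbf{$q$-flat} if $|\partial^\alpha f(x)|\leq e^{|\alpha|-q}M_{|\alpha|}$
for all $\alpha$. This inequality is automatic for $|\alpha|\geq q$.

Suppose that $x$ is $q$-flat, with $q\geq1$, and that $\|y-x\|_1\leq r_q$.
For $|\alpha|=j<q$, Taylor's formula with remainder of order $q-j$ gives
\[
|\partial^\alpha f(y)|\leq\sum_{l=0}^{q-j}e^{j+l-q}M_{j+l}\frac{r_q^l}{l!}
\leq e^{j-q+1}M_j,
\]
because $M_{j+l}\leq M_j(er_q)^{-l}$. So $y$ is $(q-1)$-flat.

Choose $a$ and $p$ with $|f(a)|>e^{-p}$, so that $a$ is not $p$-flat. Choose
$d>p$ so that $r_{p+1}+\cdots+r_d$ exceeds the $\ell^1$-diameter of $B$. If
some point were $d$-flat, then $d-p$ steps along the segment from it to $a$
would show that $a$ is $p$-flat. So no point is $d$-flat, and $c=e^{-d}$
works.
\end{proof}

\begin{corollary}\label{cor:domain}
If $f\in\cC(B)$ vanishes on a box inside $B$, then $f=0$. If $f,g\in\cC(B)$
and $fg=0$, then weakly $f=0$ or $g=0$.
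\end{corollary}

\begin{proof}
In the first statement, Lemma \ref{lem:bang} shows that $f$ cannot be
nonzero. In the second, we may assume that $f$ is zero or nonzero. If it is
nonzero, then it is a unit on some smaller box, and $g$ vanishes there.
\end{proof}

\section{Weak resolution of singularities}\label{sec:res}

A function $f\in\cC(Q_n)$ is \textbf{normal} if it is zero or is a monomial
$t^\alpha$ times a unit of $\cC(Q_n)$. By Lemma \ref{lem:closure}(3), the
second alternative is equivalent to $f\asymp t^\alpha$.

A \textbf{chart} in a box $B\subset\R^n$ is a map $Q_n\to B$ in $\cC$.
Finitely many charts \textbf{cover} a set $S$ if $S$ lies in the closure of
the union of their images. We ask only for the closure because it is a
negative condition: the images are totally bounded, and we are saying that no
point of $S$ is a positive distance from all of them. A function $f\in\cC(B)$
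is \textbf{resolvable over} $S$ if weakly there are finitely many charts
$\varphi$ in $B$ that cover $S$ and make each $f\circ\varphi$ normal.

Charts can be composed, so we have the following \textbf{substitution
principle}. Let $\psi_i:B_i\to B$ be finitely many maps in $\cC$ between
boxes in $\R^n$. If $S$ lies in the closure of $\bigcup\psi_i(S_i)$, and each
$f\circ\psi_i$ is resolvable over $S_i$, then $f$ is resolvable over $S$.

An $n\times n$ matrix $V$ of nonnegative integers defines a \textbf{monomial
chart} $\varphi_V$ in $Q_n$ by $x^\beta\circ\varphi_V=t^{V\beta}$. Composing
with a monomial chart preserves normality.

\begin{lemma}\label{lem:monomial}
Let $\beta_1,\ldots,\beta_p\in\Q^n$ have nonnegative entries. Then $Q_n$ is
covered by finitely many monomial charts $\varphi_V$, for each of which the
vectors $V\beta_j$ have integer entries and are linearly ordered
componentwise.
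\end{lemma}

\begin{proof}
For each permutation $\pi$, consider the cone of those $v\geq0$ in $\Q^n$
with $\beta_{\pi1}\cdot v\leq\cdots\leq\beta_{\pi p}\cdot v$. By linear
algebra over $\Q$ (the theorems of Minkowski and Carath\'eodory), it is a
finite union of cones each generated by $n$ vectors $v_1,\ldots,v_n$. Scale
these so that they are integer vectors and all $\beta_j\cdot v_l$ are
integers, and take them as the rows of $V$. If $v=\sum\lambda_lv_l$ with
$\lambda_l\geq0$, then $\varphi_V(e^{-\lambda})=e^{-v}$, the exponentials
being taken coordinatewise. The points $e^{-v}$ are dense in $Q_n$.
\end{proof}

\begin{lemma}\label{lem:several}
Suppose that every function in $\cC(Q_n)$ is resolvable over $Q_n$, and let
$f_1,\ldots,f_p\in\cC(Q_n)$. Then weakly $Q_n$ is covered by finitely many
charts $\varphi$ in $Q_n$ such that each $f_j\circ\varphi$ is normal, and is
nonzero if $f_j$ is.
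\end{lemma}

\begin{proof}
We may assume that each $f_j$ is zero or nonzero, and ignore those that are
zero. By Corollary \ref{cor:domain}, the product $f$ of the others cannot be
zero. Resolve $f$, and discard the charts with $f\circ\varphi=0$. The
remaining charts still cover. Indeed, if a point were a positive distance
from all their images, then a small box near it would be covered by the
discarded charts. So $f$ would vanish on that box, and hence everywhere.

It remains to show that if a product of functions in $\cC(Q_n)$ is
$\asymp t^\alpha$, then weakly each factor is $\asymp$ a monomial. If
$\alpha=0$, then each factor is a unit, because the others are bounded. If
$\alpha_i>0$, then the product vanishes on the face $t_i=0$, so we may assume
that one factor does. Divide that factor by $t_i$ and induct on $|\alpha|$.
\end{proof}

The next lemma is the inductive step. The idea of removing the coefficient of
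$y^{d-1}$ and then comparing the other coefficients is taken from
\cite[Section 4]{BM88}.

\begin{lemma}\label{lem:order}
Suppose that every function in $\cC(Q_{n-1})$ is resolvable over $Q_{n-1}$.
Let $X\subset\R^{n-1}$ and $I,J\subset\R$ be boxes, with $I$ in the interior
of $J$. Let $h\in\cC(X)$ and $g\in\cC(X\times J)$, and suppose that
\[
\max_{k\leq d}|\partial_y^kg(x,y)|\geq c>0\qquad\text{on }X\times J.
\]
Then $h(x)g(x,y)$ is resolvable over $X\times I$.
\end{lemma}

\begin{proof}
We induct on $d$. If $d=0$, then $g$ is a unit and we need only resolve $h$.
So let $d\geq1$.

First we localize, measuring diameters in the maximum norm. Choose a rational
$r\in(0,1]$ so that $J$ contains the $4r$-neighborhood of $I$, and so that
$\partial_y^dg$ varies by less than $c/2$ on sets of diameter at most $8r$.
Put $\theta=cr/16$. Choose a positive rational $\lambda\leq r/2$ so that, for
$k<d$, the function $\partial_y^kg$ varies by less than $\theta$ on sets of
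diameter at most $3\lambda$. Cut $X\times I$ into boxes of diameter at most
$\lambda$. Let $X_0\times I_0$ be one of them, let $(x_0,y_0)$ be one of its
corners, and put $M=\max_{k<d}|\partial_y^kg(x_0,y_0)|$.

Either $M>2\theta$ or $M<3\theta$. In the first case
$\max_{k<d}|\partial_y^kg|\geq\theta$ on $X_0\times J_0$, where $J_0$ is the
closed $\lambda$-neighborhood of $I_0$, and induction applies. In the second
case $|\partial_y^dg(x_0,y_0)|\geq c$. Changing the sign of $g$ if necessary,
we have $\partial_y^dg>c/2$ on $X_0\times[y_0-4r,y_0+4r]$. Also
$|\partial_y^{d-1}g(x,y_0)|<4\theta=cr/4$ for $x\in X_0$. So Lemma
\ref{lem:closure}(2) gives $w\in\cC(X_0)$ with $|w-y_0|\leq r/2$ and
$\partial_y^{d-1}g(x,w(x))=0$. Note that $I_0\subset[w(x)-r,w(x)+r]$.
Substituting $w(x)+ry$ for $y$, and changing $c$, we are reduced to the case
\begin{equation}\label{eq:reduced}
I=[-1,1],\qquad J=[-3,3],\qquad \partial_y^dg\geq c>0,\qquad
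\partial_y^{d-1}g(x,0)=0.
\end{equation}

Next we prepare the coefficients. By Taylor's formula,
\[
g(x,y)=\sum_{k\leq d-2}a_k(x)\frac{y^k}{k!}+y^du(x,y),
\]
where $a_k(x)=\partial_y^kg(x,0)$ and $u$ lies between two positive
constants. Substitutions in $x$ alone preserve \eqref{eq:reduced}. So by
Lemma \ref{lem:several} we may assume that $X=Q_{n-1}$, and that $h$ and the
$a_k$ are normal. If every $a_k$ is zero, as is vacuously the case for $d=1$,
then $g\asymp y^d$ and the two charts $(x,\pm y)$ finish the proof. Otherwise
write $a_k\asymp x^{\alpha_k}$ for the nonzero $a_k$. By Lemma
\ref{lem:monomial}, we may assume that the vectors $\alpha_k/(d-k)$ have
integer entries and that one of them, $\beta=\alpha_l/(d-l)$, is the least.
With $\mu=x^\beta$ we have
\begin{equation}\label{eq:newton}
|a_k|\leq C\mu^{d-k}\text{ for all }k,\qquad a_l\asymp\mu^{d-l}.
\end{equation}
Hence there is a rational $\eta\in(0,1)$ such that $g\asymp y^d$ on the set
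where $\mu\leq\eta|y|$.

Now we cover the region where $|y|$ is large compared with $\mu$. By Lemma
\ref{lem:monomial}, the cube $Q_{n-1}\times[0,1]$ is covered by monomial
charts $\varphi$ for which one of the monomials $\mu\circ\varphi$ and
$y\circ\varphi$ divides the other. If the first divides the second, then
$y\leq\mu$ on the image of $\varphi$. Otherwise
$\mu\circ\varphi=t^\gamma\cdot(y\circ\varphi)$. In that case, for each $j$
with $\gamma_j>0$, form the chart $\varphi(t_1,\ldots,\eta t_j,\ldots,t_n)$.
On its image $\mu\leq\eta y$, so it makes $hg$ normal. If $t$ is rational,
then either $\varphi(t)$ is in one of these images, or $t_j>\eta$ for all
such $j$, in which case $y\leq\eta^{-|\gamma|}\mu$ at $\varphi(t)$. We treat
negative $y$ by reflection. So, for some $R\geq1$, it remains to resolve $hg$
over
\[
S=\{(x,y):x\in Q_{n-1},\ |y|\leq\min(1,R\mu(x))\}.
\]

Finally we lower $d$ over $S$. Let $\nu=R\mu/(1+R\mu)$. Then $\nu$ is $\mu$
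times a unit, and $\frac12\min(1,R\mu)\leq\nu\leq1$. The map
$\psi(x,z)=(x,\nu(x)z)$ sends $Q_{n-1}\times[-3,3]$ into itself. The closure
of $\psi(Q_{n-1}\times[-2,2])$ contains $S$, as we see by taking
$z=y/(\nu(x)+\eps)$. By \eqref{eq:newton} and Lemma \ref{lem:closure}(3), we
have $g\circ\psi=\nu^dg_1$ with $g_1\in\cC$. On the dense set where $\nu>0$,
\[
\partial_z^kg_1=\nu^{k-d}\,(\partial_y^kg)\circ\psi .
\]
So \eqref{eq:reduced} and \eqref{eq:newton} give
\[
|\partial_z^{d-1}g_1(x,z)|\geq c|z|,\qquad
|\partial_z^lg_1(x,0)|\geq c'>0
\]
on that set, and hence everywhere. As $\partial_z^lg_1$ is uniformly
continuous, the function $\max_{k<d}|\partial_z^kg_1|$ is bounded away from
zero. By induction, $(hg)\circ\psi=(h\nu^d)g_1$ is resolvable over
$Q_{n-1}\times[-2,2]$.
\end{proof}

\begin{theorem}\label{thm:res}
Let $B$ be a box and let $f_1,\ldots,f_p\in\cC(B)$. Then weakly $B$ is
covered by finitely many charts $\varphi$ in $B$ such that each
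$f_j\circ\varphi$ is normal, and is nonzero if $f_j$ is.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:several}, it suffices to show that each $f\in\cC(Q_n)$ is
resolvable over $Q_n$. We induct on $n$. We may assume that $f$ is zero or
nonzero, which settles the case $n=0$. So let $n\geq1$ and let $f$ be
nonzero.

To make room at the boundary we fold, much as in \cite{Mil}. The map with
components $\sin^2(\pi x_i/2)$ sends $[-1,2]^n$ into $Q_n$, and sends $Q_n$
onto a dense subset of itself. Its composite $F$ with $f$ is nonzero, and it
suffices to resolve $F$ over $Q_n$.

Take $d$ from Lemma \ref{lem:bang} for $F$, and let $v$ range over
$\{0,\ldots,d\}^{n-1}\times\{1\}$. For $k\leq d$, the $k$th powers of the
linear forms with coefficient vectors $v$ span the forms of degree $k$, by
polynomial interpolation. So each $\partial^\alpha$ with $|\alpha|=k$ is a
linear combination of the directional derivatives $\partial_v^k$. Hence
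$\max_{v,\,k\leq d}|\partial_v^kF|$ is bounded away from zero.

Cut $Q_n$ into cubes of side $2\lambda$. If $\lambda$ is small enough, then
for the center $a$ of each cube there are $v$ and $k\leq d$ such that
$\partial_v^kF$ is defined and is a unit within $(3d+3)\lambda$ of $a$, in
the maximum norm. Put $L(x,y)=a+(x,0)+yv$ and
\[
X=[-(d+1)\lambda,(d+1)\lambda]^{n-1},\qquad I=[-\lambda,\lambda],\qquad
J=[-2\lambda,2\lambda].
\]
Then $L(X\times I)$ contains the cube, and $\partial_y^k(F\circ L)$ is a unit
on $X\times J$. Apply Lemma \ref{lem:order} with $h=1$.
\end{proof}

\section{The weak existence theorem}

One equation is as general as finitely many, because we can add squares.

\begin{theorem}\label{thm:zero}
Let $B$ be a box, let $f\in\cC(B)$, and let $Z$ be the zero set of $f$. Then
weakly one of the following holds.
\begin{enumerate}
\item The function $f$ is a unit.
\item The set $Z$ is compact, and there are $C$ and $N\geq1$ such that
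$d(x,Z)^N\leq C|f(x)|$ for all $x\in B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take charts for $f$ from Theorem \ref{thm:res}. If every $f\circ\varphi$ is a
unit, then so is $f$. Otherwise, let $Z'$ be the union of the following sets:
the image of $\varphi$, whenever $f\circ\varphi=0$; and the image under
$\varphi$ of the face $t_j=0$, whenever $f\circ\varphi\asymp t^\alpha$ with
$\alpha_j>0$. Then $Z'$ is a totally bounded subset of $Z$. Let $N\geq1$ be a
bound for the numbers $|\alpha|$ that occur.

Let $x=\varphi(t)$. If $f\circ\varphi=0$, then $d(x,Z')=0$. If
$f\circ\varphi$ is a unit, then $|f(x)|$ is bounded below, while $d(x,Z')$ is
at most the diameter of $B$. In the remaining case put
$\tau=\min\{t_j:\alpha_j>0\}$. Then $|f(x)|\geq c\tau^N$, while
$d(x,Z')\leq L\tau$, where $L$ is a Lipschitz constant for $\varphi$. So, for
some $C$, the inequality $d(x,Z')^N\leq C|f(x)|$ holds on the images of all
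the charts. By continuity it holds on $B$. It follows that $Z$ is the closure
of $Z'$, and (2) holds.
\end{proof}

\begin{corollary}[Weak existence theorem]\label{cor:weak}
If $f\in\cC(B)$ and $\inf|f|=0$, then weakly $f$ has a zero. In particular,
the following statements hold for functions and maps in $\cC$.
\begin{enumerate}
\item A function on a box weakly attains its infimum and its supremum.
\item A function on a box that takes a negative value and a positive value
weakly has a zero.
\item A map from a box into itself weakly has a fixed point.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\inf|f|=0$, then $f$ is not a unit, and compact sets are inhabited. For
(1), apply this to $f-\inf f$ and $f-\sup f$. For (2), a fine subdivision of
the segment joining the two points gives arbitrarily small values. For (3),
Sperner's lemma gives arbitrarily small values of $|f(x)-x|^2$.
\end{proof}

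If $p$ is a nonconstant monic polynomial over $\C$, then $|p|^2$ has infimum
zero on a large square \cite{FTA}. So the weak fundamental theorem of algebra
is a special case, and the root set is moreover weakly compact. Unlike that
case, Corollary \ref{cor:weak} is of interest even with countable choice:
Specker's example \cite{Spe} shows that (1) is false for continuous functions
in recursive mathematics.

\section{Definable sets}\label{sec:def}

Write $X\approx Y$ if $X$ and $Y$ have the same complement, that is, if each
point of either set is weakly in the other. Let $O_k=(0,1)^k$. A
\textbf{piece} of dimension $k$ is a set $\varphi(O_k)$, where
$\varphi:Q_k\to\R^n$ is in $\cC$. A subset $X$ of a box is \textbf{tame} if
weakly $X\approx Y$ for some finite, possibly empty, union $Y$ of pieces. It
has \textbf{dimension less than} $k$ if the pieces can be taken to have
dimension less than $k$. Note that a point that is weakly in $Y$ is in the
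closure of $Y$, because its distance from $Y$ cannot be positive.

\begin{lemma}\label{lem:tame}
\leavevmode
\begin{enumerate}
\item Let $X$ be the subset of a box $B\subset\R^k$ defined by finitely many
conditions $f=0$ and $f>0$, with $f\in\cC(B)$. Then $X$ is tame, with pieces
contained in $X$. If one of the conditions is $f=0$ with $f$ nonzero, then
$X$ has dimension less than $k$.
\item Tame sets are closed under finite unions, products and intersections,
and under images and preimages by maps in $\cC$ between boxes. Taking an
image does not raise the dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Theorem \ref{thm:res} to all the functions. The cube $Q_k$ has
$3^k$ open faces, counting $O_k$ itself. On each of them a normal function is
everywhere zero, everywhere positive, or everywhere negative. So the image of
an open face under a chart is a piece that is contained in $X$ or disjoint
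from it. Given $x\in B$, we may assume that $\inf|\varphi-x|^2=0$ for some
chart $\varphi$. By Corollary \ref{cor:weak}, we may assume that
$x=\varphi(t)$, and then that $t$ lies in an open face. So $X\approx Y$,
where $Y$ is the union of the pieces contained in $X$. A nonzero normal
function has no zero in $O_k$, which gives the last claim.

In (2), unions, products and images are clear. The preimage of $\varphi(O_k)$
under $g$ is a projection of $\{(x,t):g(x)=\varphi(t),\ t\in O_k\}$, which is
tame by (1). An intersection is the preimage of a product under the diagonal
map.
\end{proof}

For polynomials this lets us dispense with the box.

\begin{corollary}
The common zero set $Z$ of finitely many polynomials on $\R^n$ or $\C^n$ is
weakly empty or located.
\end{corollary}

\begin{proof}
It is enough to treat $\R^n$. Substitute $x_i=u_i/(1-u_i^2)$ and clear
denominators. Then $Z$ corresponds to a subset $X$ of $(-1,1)^n$ which, by
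Lemma \ref{lem:tame}(1), we may assume is empty or totally bounded. In the
second case, given $a\in\R^n$, choose $z\in Z$ and $K>|z-a|$. The function
$\min(K,|x(u)-a|)$ is uniformly continuous on $(-1,1)^n$, and its infimum on
$X$ is $d(a,Z)$.
\end{proof}

We want to show that complements of tame sets are tame. The argument, by
cutting fibers and counting preimages, is modeled on the proof of Gabrielov's
theorem in \cite[Section 3]{BM88}. We will use the inverse and implicit
function theorems for smooth maps, with radii that depend only on bounds for
the first two derivatives and a lower bound for the Jacobian. Their usual
proofs, by iterating a contraction, involve no choice.

Let $\varphi:Q_k\to\R^n$ be in $\cC$, and let $\Delta$ be a nonzero minor of
its Jacobian matrix, the empty minor being $1$. We use the notation
\[
G=\Delta^2\prod_jt_j(1-t_j),\qquad U=\{t\in Q_k:G(t)>0\}.
\]
If $\Delta$ is a $k\times k$ minor, so that $k\leq n$, then we call
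$\varphi(U)$ a \textbf{sheet} of dimension $k$.

\begin{lemma}\label{lem:sheets}
If $X$ is tame of dimension at most $k$, then weakly $X\approx Y$ for some
finite union $Y$ of sheets of dimension at most $k$.
\end{lemma}

\begin{proof}
We induct on $k$, and may take $X=\varphi(O_k)$. We may assume that each
minor of the Jacobian matrix is zero or nonzero. Let $\Delta$ be a nonzero
minor of the largest size $r$. The zero set of $\Delta$ in $O_k$ has
dimension less than $k$, so by induction we need only deal with $\varphi(U)$.
If $r=k$, that is a sheet.

Suppose $r<k$. Renumber so that $\Delta$ uses the first $r$ rows and columns,
and define a vector field $\xi$ by
\[
\xi g=\det\frac{\partial(\varphi_1,\ldots,\varphi_r,g)}
{\partial(t_1,\ldots,t_{r+1})}.
\]
Then $\xi\varphi_i=0$ for every $i$, and $\xi t_{r+1}=\Delta$. Hence
\[
\xi\big((1+t_{r+1})G\big)-(1+t_{r+1})\,\xi G=\Delta G,
\]
which is nonzero. So $\xi H$ is nonzero either for $H=G$ or for
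$H=(1+t_{r+1})G$. In both cases $H$ is positive exactly on $U$. We claim that
$\varphi(U)\approx\varphi(\{t\in U:\xi H(t)=0\})$. The set on the right has
dimension less than $k$, so this will finish the induction.

Let $x\in\varphi(U)$. By Theorem \ref{thm:zero}, we may assume that
$\varphi^{-1}(x)$ is compact, so that $H$ has a supremum $s>0$ on it. By
Corollary \ref{cor:weak}, applied to $|\varphi-x|^2+(H-s)^2$, we may assume
that this supremum is attained at a point $t$. Then $t\in U$. The implicit
function theorem gives an arc through $t$, parametrized by $t_{r+1}$, along
which $\varphi_1,\ldots,\varphi_r$ and $t_{r+2},\ldots,t_k$ are constant. Its
tangent is $\xi/\Delta$, so all the $\varphi_i$ are constant along it. Thus
$H$ has a maximum along the arc at $t$, whence $\xi H(t)=0$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\varphi:Q_k\to B\subset\R^k$ be in $\cC$, with nonzero Jacobian
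determinant $\Delta$. Let $E$ be the image of the zero set of $G$, so $E$ has
dimension less than $k$. Let $A_j$ be the set of points that have at least
$j$ distinct preimages in $U$.
\begin{enumerate}
\item If a piece $P$ is disjoint from $E$, and one of its points is in $A_j$,
then each of its points is weakly in $A_j$.
\item If $B\setminus E$ is tame, then weakly some $A_j$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
Join two points of $P$ by the image $\gamma:[0,1]\to P$ of a segment in the
parameter cube. The function $|\varphi(t)-\gamma(u)|^2+G(t)$ on
$Q_k\times[0,1]$ has no zero, so by Theorem \ref{thm:zero} we may assume that
it is a unit. Then the preimages of the points of $\gamma$ are bounded away
from the boundary of $Q_k$, and $\Delta$ is bounded away from zero on them.
So there are $\eps,\theta>0$ with the following property. For each such
preimage $t$, the open ball $B_\eps(t)$ lies in $U$, the map $\varphi$ is
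one-to-one on it, and $\varphi(B_{\eps/2}(t))$ contains
$B_\theta(\varphi(t))$. Thus distinct preimages of $\gamma(u)$ are at least
$\eps$ apart, and $j$ of them yield $j$ distinct preimages of $\gamma(u')$
whenever $|\gamma(u)-\gamma(u')|<\theta$. Finitely many such steps prove (1).

The separation by $\eps$ also bounds the number of preimages of one point of
$P$. So, by (1), weakly $P$ misses some $A_j$. Apply this to each piece of
$B\setminus E$. We may then assume that, for some $j\geq1$, each point of
$A_j$ is weakly in $E$. So $A_j$ lies in the closure of finitely many
Lipschitz images of cubes of dimension less than $k$. That closure can be
covered by $O(\rho^{1-k})$ balls of radius $\rho$, so it contains no ball.
But $A_j$ is open, by the inverse function theorem. Hence it is empty.
\end{proof}

\begin{theorem}\label{thm:complement}
If $X$ is a tame subset of a box $B\subset\R^n$, then $B\setminus X$ is tame.
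\end{theorem}

\begin{proof}
We induct on $n$. A subset of a point is weakly empty or inhabited, so let
$n\geq1$. By Lemmas \ref{lem:tame} and \ref{lem:sheets}, we may take $X$ to
be a sheet $\varphi(U)$ of dimension $k\leq n$. We may also enlarge $B$ so
that it contains $\varphi(Q_k)$.

Suppose first that $k<n$. Renumber the coordinates so that $\Delta$ is the
Jacobian determinant of $(\varphi_1,\ldots,\varphi_k)$. By induction, Lemma
\ref{lem:count}(2) applies to this map. So we may assume that, for some $j$,
no line parallel to the last axis contains $j$ distinct points of $X$. Write
$B=B'\times I$. Let $D_i$ be the set of $x\in B'$ for which there are $i$
distinct numbers $y$ with $(x,y)\in X$. The $D_i$ are tame by Lemma
\ref{lem:tame}, their complements in $B'$ are tame by induction, and $D_j$ is
empty. For $i<j$, let $W_i$ be the set of $(x,y)\in B$ such that
$x\notin D_{i+1}$ and there exist $y_1,\ldots,y_i$, distinct from each other
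and from $y$, with all $(x,y_l)\in X$. Each $W_i$ is tame and disjoint from
$X$. If $(x,y)\in B\setminus X$, then weakly there is a largest $i$ with
$x\in D_i$, and then weakly $(x,y)\in W_i$. So
$B\setminus X\approx\bigcup W_i$. By Lemma \ref{lem:sheets}, this proves the
theorem for every tame set of dimension less than $n$.

Now suppose that $k=n$, and use the notation of Lemma \ref{lem:count}, in
which $X=A_1$. By the case just proved, $B\setminus E$ is tame. We may assume
that each of its pieces either meets $X$ or does not. By Lemma
\ref{lem:count}(1), the set $(B\setminus E)\setminus X$ is $\approx$ the
union of those that do not. It remains to consider $E\setminus X$. Each piece
$\psi(O_l)$ of $E$ has $l<n$, so
\[
\psi(O_l)\setminus X=\psi\big(O_l\setminus\psi^{-1}(X)\big)
\]
is tame by induction.
\end{proof}

Let each variable range over a closed interval with rational endpoints. A
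\textbf{weak formula} is one built from atomic formulas $f=0$ and $f>0$, with
$f\in\cC$, by the propositional connectives and the quantifiers $\exists x$
and $\forall x\,\lnot\lnot$. Every first-order formula is classically
equivalent to a weak formula, as in Kuroda's negative translation.

\begin{corollary}[Weak o-minimality]\label{cor:omin}
Each set $X$ defined by a weak formula is tame. So weakly $X$ is empty or its
double complement is totally bounded. If $X\subset\R$, then weakly
$X\approx Y$ for some finite union $Y$ of points and open intervals.
\end{corollary}

\begin{proof}
Up to $\approx$, the connectives and the two quantifiers are expressed by
unions, intersections, complements and projections. So $X$ is tame. Its
double complement lies between a finite union of pieces and the closure of
that union. Finally, let $\varphi(O_k)$ be a piece in $\R$, and let $a$ and
$b$ be the infimum and supremum of $\varphi$. By Corollary
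\ref{cor:weak}(2), applied along a segment in $O_k$, each point of $(a,b)$ is
weakly in the piece. We may assume that it is decided whether $a<b$, and
whether $a$ and $b$ belong to the piece.
\end{proof}

\section{Holomorphic zero sets}

For complex zeros we can often get a conclusion with no double negation in
front. Following \cite{LR}, an \textbf{$\eps$-quasiapproximation} to $L$ is a
finite list of points such that the open balls of radius $\eps$ about them
cover $L$, and none of these balls can miss $L$. A set that has one for each
$\eps>0$ is \textbf{quasi-totally-bounded}. It is \textbf{quasifinite} if the
lists can be taken of a fixed length. Such sets are quasilocated
\cite[Theorem 2.1]{LR}.

The equations $z(z-1)=a(z-1)=0$ behave like Example \ref{ex:wlpo}, so we need
a hypothesis that gives the zero set the expected dimension. A map on a box
in $\C^n=\R^{2n}$ is \textbf{holomorphic} if it is analytic and satisfies the
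Cauchy--Riemann equations. We write $\partial D$ for the union of the proper
faces of a box $D$. The next lemma is the classical integral formula for the
degree.

\begin{lemma}\label{lem:degree}
Let $D\subset\C^p$ be a box, and let $F:D\to\C^p$ be holomorphic with
$|F|\geq c>0$ on $\partial D$.
\begin{enumerate}
\item Any list of distinct zeros of $F$ at which $\det F'\neq0$ has length at
most $Kc^{-2p}\operatorname{vol}(D)\sup|\det F'|^2$, where $K$ depends only
on $p$.
\item If $|F(x)|<c$ for some $x\in D$, then weakly $F$ has a zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_r(u)=Kr^{-2p}\max(0,1-u/r^2)^2$, where $K$ is chosen so that
$\rho_r(|w|^2)$ has integral $1$ over $\C^p$. Put
\[
I(r)=\int_D\rho_r(|F|^2)\,|\det F'|^2 .
\]
We claim that $I(r)=I(c)$ for $0<r\leq c$. Let $\sigma=\rho_r-\rho_c$ and
$\psi(u)=\frac12\int_0^1\sigma(su)s^{p-1}\,ds$. Then $\psi(u)=0$ for
$u\geq c^2$, and $\sigma(|w|^2)$ is the divergence of $\psi(|w|^2)w$. As
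$|\det F'|^2$ is the real Jacobian of $F$, the difference $I(r)-I(c)$ is the
integral over $D$ of the exterior derivative of a form that vanishes on
$\partial D$. So it is zero.

Near a zero $z_0$ with $\det F'(z_0)\neq0$, substitute $z=z_0+ru$. This shows
that the contribution to $I(r)$ of a ball about $z_0$, of radius a large
fixed multiple of $r$, tends to $1$ as $r\to0$. So the length of the list is
at most $I(c)$, which gives (1).

For (2), by Corollary \ref{cor:weak} it suffices to refute $\inf|F|>0$. The
polynomial $\det(F'(x)+\theta\cdot\mathrm{id})$ in $\theta$ is monic, so by
interpolation it is different from zero at arbitrarily small $\theta$.
Replacing $F$ by $F+\theta(z-x)$, and decreasing $c$ slightly, we keep all
the inequalities and gain $\det F'(x)\neq0$. Then $I(c)>0$, whereas $I(r)=0$
for $r<\inf|F|$.
\end{proof}

\begin{theorem}\label{thm:holo}
Let $D_0\subset\C^{n-p}$ and $D\subset\C^p$ be boxes, with $p\geq1$. Let
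$F:D_0\times D\to\C^p$ be holomorphic, with $|F|\geq c>0$ on
$D_0\times\partial D$. Then the zero set $Z$ of $F$ is empty or
quasi-totally-bounded. If $p=n$, then it is empty or quasifinite.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:degree}(1), there is a common bound $N$ for the number of
distinct nondegenerate zeros of those holomorphic $H:D\to\C^p$ with
$|H|\geq c/2$ on $\partial D$ and $\|H'\|\leq1+\sup\|F'\|$. Let $\eps>0$ be
rational. We claim that there is $\eta\in(0,c]$ for which the following is
impossible:
\begin{equation}\label{eq:many}
a\in D_0,\quad z_0,\ldots,z_N\in D,\quad |z_i-z_j|\geq\eps\ \ (i\neq j),\quad
|F(a,z_j)|<\eta\ \ (\text{all }j).
\end{equation}
Given such points, use the Hermitian inner product to form the polynomials
\[
L_j(z)=\prod_{i\neq j}\frac{\langle z-z_i,z_j-z_i\rangle}{|z_j-z_i|^2}.
\]
They and their first derivatives are bounded on $D$ in terms of $\eps$, $N$
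and $D$. Put
\[
H(z)=F(a,z)-\sum_jL_j(z)F(a,z_j)+\theta\sum_jL_j(z)^2(z-z_j).
\]
Then $H(z_j)=0$, and $\prod_j\det H'(z_j)$ is a monic polynomial in $\theta$,
so it is different from zero for some $\theta$ with $|\theta|<\eta$. If
$\eta$ is small enough, independently of the points, then $H$ contradicts the
choice of $N$. That proves the claim.

Let $(a,x)$ be a rational point of $D_0\times D$ with $|F(a,x)|<\eta/2$. For
$j=1,\ldots,N+1$, let $D_j$ be the intersection of $D$ with the cube of side
$2j\eps$ centered at $x$. The infimum of $|F(a,\cdot)|$ on $\partial D_j$ is
greater than $\eta/2$ or less than $\eta$. In the second case we get a point
of $\partial D_j$ at which $|F(a,\cdot)|<\eta$. Its face cannot lie in
$\partial D$, so its distance from $x$ in the maximum norm is $j\eps$. By
\eqref{eq:many}, this cannot happen for every $j$. So the first case holds
for some $j$. By Lemma \ref{lem:degree}(2), weakly $Z$ has a point at
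distance less than $\kappa\eps$ from $(a,x)$, where $\kappa=2p(N+1)$.

Take a finite set of rational points so dense that each point of
$D_0\times D$ is at distance less than $\eps$ from one of them at which the
value of $F$ differs by less than $\eta/4$. Select some of them, including
all those with $|F|<\eta/4$ and only points with $|F|<\eta/2$. If none is
selected, then $Z$ is empty. Otherwise $Z$ cannot be empty, and the selected
points form a $\kappa\eps$-quasiapproximation to it. So the same alternative
occurs for every $\eps$.

If $p=n$, pass to a maximal subset of the selected points whose mutual
distances are at least $\eps$. By \eqref{eq:many} it has at most $N$
elements. It is still a $\kappa\eps$-quasiapproximation, because
$\kappa\geq2$.
\end{proof}

\begin{corollary}
For $i=1,\ldots,n$, let $F_i$ be $z_i^{d_i}$ plus a polynomial over $\C$ of
total degree less than $d_i$, where $d_i\geq1$. Then the common zero set of
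$F_1,\ldots,F_n$ in $\C^n$ cannot be empty and is quasifinite.
\end{corollary}

\begin{proof}
As $|F(z)|\to\infty$ with $|z|$, a large cube contains all the zeros and has
$|F|\geq|F(0)|+1$ on its boundary. Apply Lemma \ref{lem:degree}(2) and
Theorem \ref{thm:holo}.
\end{proof}

The case $n=1$ gives the quasifiniteness of root sets proved in \cite{LR}.

\section{Functions without zeros}\label{sec:model}

We now show that quasianalyticity is needed. In this section we reason
classically about topological models. Such a model satisfies IZF \cite{Gra},
and its real numbers over an open set $V$ are the continuous functions
$V\to\R$ \cite{FH}. As in the example $X^2-a$ of \cite{FH}, the obstruction
is the lack of a continuous choice of zero. To refute weak existence, that
obstruction must be present on every nonempty open set.

We use one half of the Denjoy--Carleman theorem
\cite[Theorems 19.10 and 19.11]{Rud}: if $m$ is a weight for which
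\eqref{eq:DC} converges, then there is a nonzero real smooth function $b$ on
$\R$, with compact support, such that $|b^{(k)}|\leq A^{k+1}k!\,m_k$ for some
$A$ and all $k$.

\begin{theorem}\label{thm:model}
Let $m$ be a weight for which \eqref{eq:DC} converges. In the topological
model over $(0,1)$ there is a nondecreasing function of class $C^m$ on
$[0,1]$ that is negative at $0$, is positive at $1$, and has no zero.
\end{theorem}

\begin{proof}
Translate $b$ so that the least point of its support is $0$, and put
$\theta(u)=\int_{-\infty}^ub^2$. Then $\theta$ is nondecreasing, and
$\theta(u)>0$ exactly when $u>0$. By Leibniz's rule and the inequality
$m_jm_{k-j}\leq m_k$, it satisfies bounds of class $C^m$ on all of $\R$.

Let $\kappa:[0,1]\to[0,1]$ be Cantor's function, and let $q_1,q_2,\ldots$
list the rational numbers in $[0,1]$. For $0<x<1$ and $0\leq t\leq1$, put
\[
f(x,t)=\sum_j2^{-j}\Big((\kappa(q_j)-x)^+\,\theta(t-q_j)
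-(x-\kappa(q_j))^+\,\theta(q_j-t)\Big).
\]
This is nondecreasing in $t$. All its derivatives with respect to $t$ are
continuous in $(x,t)$, and they satisfy bounds of class $C^m$ uniformly in
$x$. The $j$th term is positive exactly when $q_j<t$ and $\kappa(q_j)>x$. It
is negative exactly when $q_j>t$ and $\kappa(q_j)<x$. As $\kappa$ is
continuous and nondecreasing, $f(x,t)$ has the same sign as $\kappa(t)-x$. In
particular, $f(x,0)<0<f(x,1)$.

Sending a continuous $\tau:V\to[0,1]$ to $x\mapsto f(x,\tau(x))$ defines a
function on $[0,1]$ in the model, and the derivatives of $f$ with respect to
$t$ do likewise. The bounds on the derivatives and on the Taylor remainders
are uniform in $x$, so they hold in the model. Thus our function is
nondecreasing, is of class $C^m$, and changes sign.

A zero over a nonempty open interval $V$ would be a continuous
$\tau:V\to[0,1]$ with $\kappa(\tau(x))=x$. Then $\tau(V)$ would be a
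nondegenerate interval on which $\kappa$ is one-to-one. But every such
interval contains a subinterval on which $\kappa$ is constant. So no nonempty
open set forces that there is a zero, and the whole space forces that there
is none.
\end{proof}

\begin{theorem}\label{thm:exact}
The following conditions on a weight $m$ are equivalent.
\begin{enumerate}
\item The weight $m$ is quasianalytic.
\item In every topological model, each function of class $C^m$ on a box of
any dimension weakly is a unit or has a compact zero set.
\item In every topological model, each function $f$ of class $C^m$ on a box
of any dimension, with $\inf|f|=0$, weakly has a zero.
\item In the model over $(0,1)$, each nondecreasing function $f$ of class
$C^m$ on $[0,1]$, with $f(0)<0<f(1)$, weakly has a zero.
\end{enumerate}
\end{theorem}

\begin{proof}
A quasianalytic weight, viewed as a sequence of constant functions, remains
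one in every topological model. Theorem \ref{thm:zero} was proved in IZF, so
(1) implies (2). As in Corollary \ref{cor:weak}, (2) implies (3) and (3)
implies (4). Theorem \ref{thm:model} shows that (4) implies (1).
\end{proof}

\end{document}
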